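# Extending a GIT presentation by homogenization: a short proof of the Sultani–Webb theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Sultani and Webb says that a GIT presentation of an orbifold can be extended so that its mirror map acquires the fundamental class of a given Weyl-invariant sector. We give a shorter and more elementary proof. The extension is read off from the eigenvalues of the element $g$ indexing the sector, and its semistable locus is found by homogenizing polynomials. One description of its effective degrees then gives both the Novikov ring and the mirror map. The proof also covers elements $g$ outside the connected centre, which the original argument does not reach.

## 1. The theorem

### Setting

We work over $\mathbb C$. Let $G$ be a connected reductive group with maximal torus $T$, Weyl group $W$, and a character $\theta\in\chi(G)$. Let $X=\mathbb C^n$ be a representation on which $T$ acts diagonally with weights $\xi_1,\dots,\xi_n$.

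For $H\in\{G,T\}$, an *$H$-semi-invariant of level $m\ge1$* is a polynomial $f$ with $f(hx)=\theta(h)^m f(x)$ for all $h\in H$. The semistable locus $X^{ss}(H)$ is the set where some such $f$ is nonzero. Following [SW], we call $(X,G,\theta)$ a *GIT presentation* of $\mathcal X=[X^{ss}(G)/G]$ if:

- **(P1)** For $H=G$ and $H=T$, the set $X^{ss}(H)$ is nonempty and $H$ acts on it with finite stabilizers.
- **(P2)** Every element of $G$ fixing a point of $X^{ss}(G)$ has connected centralizer.

Condition (P1) says that semistable points are stable and the quotients are Deligne–Mumford. (The orbits are closed in the semistable locus because they all have the same dimension.) The elements in (P2) have finite order, so they are semisimple, as [SW] also requires.

Put $N=\operatorname{Hom}(\chi(T),\mathbb Q)$. For $\delta\in N$, let $\bar\delta$ be its restriction to $\chi(G)$, and define $\exp\delta\in T$ by $\xi(\exp\delta)=e^{2\pi\sqrt{-1}\,\delta(\xi)}$. Every element of finite order in $T$ has this form.

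Let $E\subset N$ be the set of degrees of representable morphisms $\mathbb P(a,1)\to[X/T]$, for $a\ge1$, that send $[1:0]$ to a semistable point. These are the $I^{X,T,\theta}$-effective classes of [SW]. Write $\mathbb ZS$ and $\mathbb Q_{\ge0}S$ for the group and the convex cone generated by a set $S$. The saturation of the monoid generated by $\bar E$ is
$$M=\mathbb Z\bar E\cap\mathbb Q_{\ge0}\bar E .$$
The *$I$-effective Novikov ring* $\Lambda$ is the completion of $\mathbb Q[M]$ with respect to $\deg q^\beta=\beta(\theta)$ [SW, Definition 4.6.1].

Let $I(q,z)$ be the quasimap $I$-function of the presentation, given by formula (2) below. The *mirror map* $\mu=[zI-z]_+$ is the part of $zI-z$ with nonnegative powers of $z$. We write $\mathbf 1_h$ for the fundamental class of the sector of the inertia stack indexed by $h$. Primes denote the same objects for a second presentation.

**Theorem 1** (cf. [SW, Theorem 4.6.4]). *Let $(X,G,\theta)$ be a GIT presentation of $\mathcal X$, and let $g\in T$ be a Weyl-invariant element fixing a point of $X^{ss}(G)$. There is a GIT presentation $(X',G',\theta')$ of $\mathcal X$ with*
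$$X'=X\oplus\mathbb C,\qquad G'=G\rtimes\mathbb C^*,\qquad \theta'|_G=\theta,$$
*and an isomorphism $\Lambda'\cong\Lambda[[t]]$, under which*
$$\mu'=\mu+t\,\mathbf 1_g+t\,O(t,q).\tag{1}$$
*If $g$ lies in the connected centre $Z(G)^\circ$, then $G'=G\times\mathbb C^*$ and the extension is the one constructed in [SW].*

The error term in (1) involves only monomials $q^\beta t^d$ with $d\ge2$, or with $d=1$ and $\beta\ne0$.

### Previous work

For toric stacks, such extensions are Jiang's extended stacky fans [J], and the resulting $I$-functions are those of Coates, Corti, Iritani and Tseng [CCIT]. Orbifold quasimap theory is due to Cheong, Ciocan-Fontanine and Kim [CCK]. Zhou [Z] proved its mirror theorem in general, and Webb [W] computed its $I$-function for nonabelian groups. Wang [Wa] and Janda, Sultani and Zhou [JSZ] use extended presentations for complete intersections in torus quotients.

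For nonabelian $G$, the only earlier proof I know is that of Sultani and Webb [SW]. It rests on their Proposition 3.1.1 and eight lemmas.

### What is new

The proof below needs one elementary lemma about torus actions. Beyond textbook facts, its only input is Webb's formula, which [SW] also uses. No result of [SW] is used.

The main change is to take for $G'$ a quotient of $G\times\mathbb C^*$ by a finite central subgroup. This removes the need to choose a Weyl-invariant logarithm of $g$, and it simplifies each later step.

| Task | In [SW] | Here |
|---|---|---|
| Define the extension | A Weyl-invariant logarithm and its action on irreducible summands (Lemma 4.6.6) | The eigenvalues of $g$ |
| Find the semistable locus | Hilbert–Mumford, with a limit argument for products of one-parameter subgroups (Lemma 3.1.4) | The polynomial identity (4) |
| Find the effective degrees | $G$-effective anticones and reduction of $G$-bundles (Lemmas 4.1.2, 4.2.3, 4.3.2) | The torus case only |
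| Identify the Novikov ring | A shear, a separating hyperplane (Lemma 4.6.7), and a comparison of valuations with an extra bound on $\theta'$ | The equality $M'=M\times\mathbb Z_{\ge0}$ |
| Isolate the coefficient of $t$ | Averaging over $W$ (Lemma 4.6.8) | Positivity of the degree |

The change also closes a gap. The proof in [SW] begins by choosing a Weyl-invariant $\tilde\beta\in N$ with $\exp\tilde\beta=g^{-1}$. Such a class exists exactly when $g\in Z(G)^\circ$, which the hypotheses do not imply. Section 5 gives an example in which no direct-product extension of the kind built in [SW] satisfies (1). Allowing a semidirect product makes the theorem true under its stated hypotheses.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 deduces the $J$-function form stated in the introduction of [SW].

## 2. Effective degrees and Webb's formula

The following facts are standard toric geometry; compare [CCK, §5.3].

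**Lemma 2.** *For any GIT presentation:*

**(a)** *A class $\delta$ lies in $E$ if and only if some $x\in X^{ss}(T)$ has $\delta(\xi_i)\in\mathbb Z_{\ge0}$ whenever $x_i\ne0$.*

**(b)** *Every nonzero $\delta\in E$ has $\delta(\theta)>0$, and $\Lambda$ is the ring of all formal sums $\sum_{\beta\in M}c_\beta q^\beta$ with $c_\beta\in\mathbb Q$.*

**(c)** *If $\exp\delta$ fixes a point of $X^{ss}(T)$, then $\delta\in\mathbb ZE$.*

*Proof.* Let $u,v$ be the coordinates on $\mathbb P(a,1)$, of degrees $a,1$. A morphism to $[X/T]$ of degree $\delta$ consists of the $T$-bundle defined by the cocharacter $a\delta$ and homogeneous polynomials $p_i(u,v)$ of degrees $a\delta(\xi_i)$. If $p_i(1,0)\neq0$, then $p_i$ contains a pure power of $u$, so $\delta(\xi_i)\in\mathbb Z_{\ge0}$. Thus we may take $x=p(1,0)$. Conversely, given $x$, let $a$ be the order of $\exp\delta$ and put $p_i=x_iu^{\delta(\xi_i)}$. This choice of $a$ makes the morphism representable. This proves (a).

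The $T$-semi-invariants are spanned by monomials. Hence $x\in X^{ss}(T)$ if and only if $\theta$ lies in the cone generated by the $\xi_i$ with $x_i\ne0$. Let $A$ range over the minimal supports of such points. The weights $(\xi_i)_{i\in A}$ are independent by Carathéodory's theorem, and they span $\chi(T)_{\mathbb Q}$ because stabilizers are finite. Let $(\omega_{A,i})_{i\in A}$ be the dual basis of $N$. Minimality gives $\omega_{A,i}(\theta)>0$, and (a) gives
$$E=\bigcup_A\ \sum_{i\in A}\mathbb Z_{\ge0}\,\omega_{A,i}.$$
So nonzero elements of $E$ have positive degree. Moreover, $M$ lies in a lattice and in a cone generated by finitely many vectors of positive degree. It therefore has finitely many elements below any given degree, which proves (b).

In (c), $\delta(\xi_i)$ is an integer for all $i$ in some $A$. Hence $\delta=\sum_{i\in A}\delta(\xi_i)\,\omega_{A,i}\in\mathbb ZE$. ∎

Let $\varphi$ be the map of inertia stacks induced by $[X^{ss}(G)/T]\to\mathcal X$. For $b\in\mathbb Q$ and a character $\xi$ with associated line bundle $L_\xi$, put
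$$C_b(\xi)=\frac{\prod_{b<j\le0,\ j-b\in\mathbb Z}\,(c_1(L_\xi)+jz)}{\prod_{0<j\le b,\ j-b\in\mathbb Z}\,(c_1(L_\xi)+jz)} .$$
In particular, $C_b(\xi)=1$ for $-1<b\le0$, and $C_d(0)=1/(d!\,z^d)$ for $d\in\mathbb Z_{\ge0}$.

**Webb's formula** [W, Theorem 1.1.4, Corollary 1.1.9, Lemma 2.2.1]. *For any GIT presentation, $\varphi^*$ is injective and*
$$\varphi^*I=\sum_{\delta\in E}q^{\bar\delta}\,\frac{\prod_iC_{\delta(\xi_i)}(\xi_i)}{\prod_\rho C_{\delta(\rho)}(\rho)}\,\mathbf 1_{\exp(-\delta)},\tag{2}$$
*where $\rho$ runs over the roots of $G$.*

Any factors $c_1(L_\rho)$ in the denominators cancel in the sum over a Weyl orbit; see [W, §2.2]. Webb works in rational Chow groups. Our computation holds there and passes to cohomology by the cycle map.

## 3. Proof of Theorem 1

First, $g$ is central. Its centralizer is reductive, is connected by (P2), and contains the normalizer of $T$. So it has the same maximal torus and Weyl group as $G$. The dimension of a connected reductive group is its rank plus twice the number of reflections in its Weyl group. Hence the centralizer is $G$.

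### Step 1. The presentation

Let $r$ be the order of $g$ and let $\zeta=e^{2\pi\sqrt{-1}/r}$. Choose integers $k_i$ and $c$ with
$$\xi_i(g)=\zeta^{k_i},\quad 0\le k_i<r,\qquad\qquad\theta(g)=\zeta^{-c},\quad c>0 .$$
Put $\sigma(s)=\operatorname{diag}(s^{k_1},\dots,s^{k_n})$, so that $g$ acts as $\sigma(\zeta)$. For $s\in\mathbb C^*$, the map $\sigma(s)$ is scalar on each eigenspace of $g$. It therefore commutes with $G$ and preserves $X^{ss}(G)$ and $X^{ss}(T)$.

Define a group, its action on $X'=X\oplus\mathbb C$, and a character by
$$G'=(G\times\mathbb C^*)/\langle(g,\zeta)\rangle,\qquad [h,s](x,y)=(h\,\sigma(s)^{-1}x,\ s^ry),\qquad \theta'[h,s]=\theta(h)s^c .$$
These are well defined by the choice of $k_i$ and $c$. The group $G'$ is connected and reductive, and the image $T'$ of $T\times\mathbb C^*$ is a maximal torus. The map $h\mapsto[h,1]$ identifies $G$ with the kernel of the character $\eta[h,s]=s^r$, which is the weight of $y$.

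We claim that, for $H\in\{G,T\}$,
$$X'^{\,ss}(H')=X^{ss}(H)\times\mathbb C^*.\tag{3}$$
Since $(x,s^r)=[1,s](\sigma(s)x,1)$, a polynomial $F(x,y)$ is an $H'$-semi-invariant of level $m$ if and only if
$$F(x,s^r)=s^{mc}f(\sigma(s)x)\tag{4}$$
for an $H$-semi-invariant $f$ of level $m$. Every $f$ occurs in this way. Indeed, the right side of (4) is a polynomial in $x$ and $s$ that is unchanged by $s\mapsto\zeta s$, so it is a polynomial in $x$ and $s^r$. It vanishes at $s=0$ because $mc>0$. Thus no point with $y=0$ is semistable, and for $s\neq0$ the point $(x,s^r)$ is semistable exactly when $\sigma(s)x$ is. This proves (3).

The group $H'$ acts transitively on the nonzero values of $y$, with stabilizer $H$. By (3), the map $x\mapsto(x,1)$ therefore identifies $[X^{ss}(H)/H]$ with $[X'^{\,ss}(H')/H']$. Likewise it identifies $[X^{ss}(G)/T]$ with $[X'^{\,ss}(G')/T']$. The new stabilizers are conjugates of the old ones, so (P1) holds. The centralizer in $G'$ of an element $h\in G$ is the image of $Z_G(h)\times\mathbb C^*$, so (P2) holds. Hence $(X',G',\theta')$ is a GIT presentation of $\mathcal X$.

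### Step 2. The Novikov ring

Identify $N'$ with $N\oplus\mathbb Q$ by letting $(\delta,d)$ be the image of the rational cocharacter $(\delta,d/r)$ of $T\times\mathbb C^*$. In the same way, $\operatorname{Hom}(\chi(G'),\mathbb Q)=\operatorname{Hom}(\chi(G),\mathbb Q)\oplus\mathbb Q$, and restriction sends $(\delta,d)$ to $(\bar\delta,d)$.

The class $(\delta,d)$ takes the value $\delta(\xi_i)-dk_i/r$ on the weight of $x_i$, and the value $d$ on $\eta$. By (3) and Lemma 2(a), it lies in $E'$ if and only if $d\in\mathbb Z_{\ge0}$ and some $x\in X^{ss}(T)$ satisfies
$$\delta(\xi_i)-dk_i/r\in\mathbb Z_{\ge0}\quad\text{whenever }x_i\ne0.\tag{5}$$
This has three consequences.

**(i)** $(\delta,0)\in E'$ if and only if $\delta\in E$.

**(ii)** $(0,1)\in E'$. For this, take $x$ to be a semistable point fixed by $g$.

**(iii)** If $(\delta,d)\in E'$, then $r\delta\in E$ and $\delta\in\mathbb ZE$. For the first assertion, multiply (5) by $r$ and add $dk_i\ge0$. For the second, write $g=\exp\gamma$. By (5), $\exp(\delta-d\gamma)$ fixes $x$. Lemma 2(c) then puts both $\delta-d\gamma$ and $\gamma$ in $\mathbb ZE$.

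Together these give
$$\mathbb ZE'=\mathbb ZE\times\mathbb Z,\qquad\mathbb Q_{\ge0}E'=\mathbb Q_{\ge0}E\times\mathbb Q_{\ge0}.$$
Restricting both sets to $\chi(G')$ and then intersecting gives $M'=M\times\mathbb Z_{\ge0}$. By Lemma 2(b), applied to both presentations, $\Lambda'=\Lambda[[t]]$ with $q^{(\beta,d)}=q^\beta t^d$.

### Step 3. The mirror map

Under the identifications of Step 1, $L_\eta$ is trivial, the weight of $x_i$ restricts to $\xi_i$, and the roots of $G'$ restrict to those of $G$. The class $(\delta,d)$ takes the value $\delta(\rho)$ on a root $\rho$. For integral $d$ we have $\exp(\delta,d)=[\exp\delta,\zeta^d]=g^{-d}\exp\delta$. So Webb's formula reads
$$\varphi^*I'=\sum_{(\delta,d)\in E'}q^{\bar\delta}\,\frac{t^d}{d!\,z^d}\,\frac{\prod_iC_{\delta(\xi_i)-dk_i/r}(\xi_i)}{\prod_\rho C_{\delta(\rho)}(\rho)}\,\mathbf 1_{g^d\exp(-\delta)}.\tag{6}$$

By (i), the terms with $d=0$ sum to $\varphi^*I$.

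Now suppose that $(\delta,1)\in E'$ and $\bar\delta=0$. Then $r\delta\in E$ by (iii), and $r\delta(\theta)=0$, so $\delta=0$ by Lemma 2(b). With (ii), this shows that exactly one term contributes to the coefficient of $q^0t$. Since $-1<-k_i/r\le0$, all its factors $C$ equal $1$, and the term is $tz^{-1}\mathbf 1_g$.

As $g$ is central, $\varphi^*\mathbf 1_g=\mathbf 1_g$. Injectivity of $\varphi^*$ gives
$$I'=I+tz^{-1}\mathbf 1_g+t\,O(t,q),$$
and (1) follows.

### Step 4. Splitting the group

Choose $\gamma\in N$ with $\exp\gamma=g$. If $g\in Z(G)^\circ$, choose it to be a rational cocharacter of that torus. Then $\lambda=r\gamma$ is a cocharacter with $\lambda(\zeta)=g$, so $s^r\mapsto[\lambda(s),s]$ is a well-defined section of $\eta$. Hence $G'=G\rtimes\mathbb C^*$, and the product is direct when $g\in Z(G)^\circ$.

An element $u$ of this $\mathbb C^*$ scales $y$ by $u$, and scales $x_i$ by $u^{\gamma(\xi_i)-k_i/r}=u^{\lfloor\gamma(\xi_i)\rfloor}$. For central $\gamma$, this is the action used in [SW], with $\tilde\beta=-\gamma$. Also $\theta'(u)=u^{\gamma(\theta)+c/r}$, and varying $c$ gives every sufficiently large exponent, as in [SW]. ∎

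*Sources of the ideas.* Identity (4) is the usual Rees homogenization, here with fractional weights $k_i/r$. A related enlargement of quotient stacks is the extended weighted blow-up of [DI]. For a torus, the coordinates $(\delta,d)$ correspond to the splitting of the extended Mori cone in [CCIT].

## 4. All sectors at once, and the $J$-function

Let $g_1,\dots,g_\ell$ be the Weyl-invariant elements with nonempty sector. Write $\xi_i(g_j)=e^{2\pi\sqrt{-1}\,a_{ij}}$ with $0\le a_{ij}<1$. Each $g_j$ stays central in $G'$, keeps its nonempty sector, and acts trivially on $y$. We may therefore apply Theorem 1 to each in turn.

The result is a presentation of $\mathcal X$ with Novikov ring $\Lambda[[t_1,\dots,t_\ell]]$. By (6), its $I$-function $\hat I$ satisfies
$$\varphi^*\hat I=\sum_{\delta,\mathbf d}q^{\bar\delta}\prod_j\frac{t_j^{d_j}}{d_j!\,z^{d_j}}\cdot\frac{\prod_iC_{b_i}(\xi_i)}{\prod_\rho C_{\delta(\rho)}(\rho)}\,\mathbf 1_{g_1^{d_1}\cdots g_\ell^{d_\ell}\exp(-\delta)},\qquad b_i=\delta(\xi_i)-\sum_ja_{ij}d_j .\tag{7}$$
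The sum runs over those $(\delta,\mathbf d)\in N\times\mathbb Z_{\ge0}^\ell$ for which $b_i\in\mathbb Z_{\ge0}$ on the support of some point of $X^{ss}(T)$.

Let $J$ be the $J$-function of $\mathcal X$, normalized as in [SW, §2.2]. Its Novikov ring $\Lambda_{\mathcal X}$ is completed with respect to the $\theta$-degree. For a curve class $B$, put $\iota(Q^B)=q^\beta$, where $\beta(\psi)=\deg_BL_\psi$ for $\psi\in\chi(G)$. Let $\mathfrak q$ be the maximal ideal of $\Lambda$.

**Corollary 3** (cf. [SW, Theorem 1.1.1]). *The rule $\iota$ defines a homomorphism $\Lambda_{\mathcal X}\to\Lambda$. The series $\hat\mu=[z\hat I-z]_+$ satisfies*
$$\frac{\partial\hat\mu}{\partial t_j}\Big|_{t=0}\equiv\mathbf 1_{g_j}\pmod{\mathfrak q},\qquad\qquad J\big(\hat\mu(q,t,-z),\iota(Q),z\big)=\hat I(q,t,z).$$

The derivative is taken at $t=0$, in accordance with the precise formulation [SW, Theorem 4.6.4]. The map on curve classes is the same as in [SW], so the criteria given there for injectivity of $\iota$ apply unchanged.

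*Proof.* The congruence follows from (1).

Zhou's mirror theorem [Z, Theorem 1.12.2], in the present normalization of the sectors, states that $J(\mu(q,-z),\iota(Q),z)=I(q,z)$ for every GIT presentation. It is an identity of series indexed by degrees of marked quasimaps. These are representable maps $f:\mathcal C\to[X/G]$ from twisted curves that land in $\mathcal X$ outside finitely many smooth unmarked points.

We apply it to the extended presentation. The new bundles $L_\eta$ are trivial on $\mathcal X$, so $\iota(Q^B)$ involves no $t_j$. It remains to check that, for any GIT presentation, the degree $\beta$ of a marked quasimap lies in $M$. By normalizing, we may assume that $\mathcal C$ is smooth and connected.

*The cone.* Suppose that $\psi\in\chi(G)$ is nonnegative on $E$. In the notation of Lemma 2, $\psi=\sum_{i\in A}\omega_{A,i}(\psi)\,\xi_i$ has nonnegative coefficients for every $A$. So $\theta$-semistability implies $\psi$-semistability for $T$. The same holds for $G$, since by the Hilbert–Mumford criterion [K, Proposition 2.5] a point is $G$-semistable exactly when all its $G$-translates are $T$-semistable. Thus a positive power of $f^*L_\psi$ has a nonzero section, and $\beta(\psi)\ge0$. Duality for polyhedral cones gives $\beta\in\mathbb Q_{\ge0}\bar E$.

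*The lattice.* The degree of a line bundle on $\mathcal C$ is congruent modulo $\mathbb Z$ to the sum of its ages at the orbifold points [AGV, §7.2]. Conjugate the monodromy at each orbifold point $p$ into $T$, and write it as $\exp\gamma_p$. Then $\beta-\sum_p\bar\gamma_p$ is integral on $\chi(G)$. The subgroup $\chi(G)\subset\chi(T)$ is the annihilator of the coroots, hence a direct summand. So $\beta-\sum_p\bar\gamma_p=\bar\gamma_0$ for some $\gamma_0$ with $\exp\gamma_0=1$. By Lemma 2(c), $\gamma_0$ and all the $\gamma_p$ lie in $\mathbb ZE$. Hence $\beta\in\mathbb Z\bar E$. ∎

## 5. Direct products do not suffice

Call a GIT presentation $(X\oplus\mathbb C,\,G\times\mathbb C^*,\,\theta')$ a *product extension* if (3) holds for $G$ and $T$, and the action is
$$(h,u)(x,y)=(h\,\nu(u)x,\ uy)$$
for a one-parameter subgroup $\nu$ of $GL(X)$ commuting with $G$. The extensions built in [SW, Proposition 3.1.1] are of this kind.

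**Proposition 4.** *Let $G=SL_2\times\mathbb C^*$ act on $2\times3$ matrices by $(h,s)x=shx$. Let $\theta(h,s)=s$ and $g=(-1,-1)$. The hypotheses of Theorem 1 hold, but no product extension satisfies (1), for any ring isomorphism $\Lambda'\cong\Lambda[[t]]$.*

*Proof.* Take $T$ diagonal. The $G$-semistable matrices are those of rank two, and the $T$-semistable matrices are those with no zero row. In both cases every stabilizer is $\{1,g\}$. Since $g$ is central, the hypotheses hold.

Give $\delta\in N$ the coordinates $(b_1,b_2)$, its values on the weights of the two rows. Then $E=\mathbb Z_{\ge0}^2$ and $\Lambda=\mathbb Q[[q]]$. For $\delta\in E$ we have $q^{\bar\delta}=q^{b_1+b_2}$ and $\exp\delta=g^{b_1+b_2}$. By (2), the coefficient of $q^b$ in $I$ is homogeneous of degree $-3b$ in $z$ and the Chern classes. It is therefore $O(z^{-3b})$, and $\mu=0$.

Now take a product extension. By Schur's lemma, after a change of basis of $\mathbb C^3$, the map $\nu(u)$ scales column $j$ by $u^{w_j}$. Composing with an automorphism $(h,s,u)\mapsto(h,su^{-w},u)$, we may assume that $\max_jw_j=0$.

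By Lemma 2(a), a class $(b_1,b_2,d)$ lies in $E'$ exactly when $d\in\mathbb Z_{\ge0}$ and, for each $i$, some $b_i+w_jd$ lies in $\mathbb Z_{\ge0}$. Thus $E'=\mathbb Z_{\ge0}^3$ and $\Lambda'=\mathbb Q[[q,p]]$. This class contributes to the monomial $q^{b_1+b_2}p^d$, in the sector $g^{b_1+b_2}$.

The terms with $d=0$ are those of $I$, and they contribute nothing to $\mu'$. The terms with $b_1+b_2=0$ lie in the untwisted sector. So the coefficient of $z^0\mathbf 1_g$ in $\mu'$ is divisible by $pq$, and it lies in the square of the maximal ideal. But (1) would make this coefficient $t$ times a unit of $\Lambda[[t]]$, which does not lie in that square. ∎

For this example the construction of Section 3 has all $k_i=0$, and (6) gives exactly $\mu'=t\,\mathbf 1_g$.
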